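\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HQ}{\mathbf H\mathbb Q}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ch}{\operatorname{C}}
\newcommand{\Csm}{\operatorname{C}^{\mathrm{sm}}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Ebar}{\overline{\Emb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\calO}{\mathcal O}
\newcommand{\Oc}{\mathcal O^{c}}
\newcommand{\calH}{\mathcal H}
\newcommand{\Olog}{\Omega_{\log}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
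\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Logarithmic forms and embedding spaces]{Logarithmic forms,
orthogonal calculus, and rational homology of embedding spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a submanifold of a Euclidean space $W$, let $V\supset W$, and
let $\Ebar(M,V)$ be the space of embeddings modulo immersions. Arone,
Lambrechts and Voli\'c proved that the orthogonal calculus tower of
$\HQ\wedge\Ebar(M,V)_+$ is the product of its layers when
$\dim V\geq 2\dim W+1$. They deduced this from the relative formality of
the little balls operads. We give a short proof that uses no operads. We
split off a copy of $\C$ from $V$, normal to $W$, and integrate products
of the forms $d\log(z_i-z_j)$ over singular simplices in that direction.
The proof works whenever $\dim V\geq\dim W+2$, and the splitting it
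produces is defined over $\Q$ and natural in $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Let $W\subset V$ be Euclidean spaces, of dimensions $m$ and $d$. Let
$M\subset W$ be a smooth submanifold which is \emph{tame}, that is,
diffeomorphic to the interior of a compact manifold with boundary. Write
$\Ebar(M,V)$ for the homotopy fiber of $\Emb(M,V)\to\Imm(M,V)$ over the
inclusion, and put
$$F(M,V)=\HQ\wedge\Ebar(M,V)_+.$$
The homotopy groups of this spectrum are the rational homology groups of
$\Ebar(M,V)$.

Writing $V=W\oplus N$, we may apply Weiss' orthogonal calculus
\cite{WeissOrth} in the variable $N$. The result is a tower of Taylor
polynomials $P_nF(M,V)$, with layers $D_nF(M,V)$ and $D_0F=P_0F$. Our
purpose is to give an elementary proof of the following theorem
(Theorem~\ref{T:TowerSplits} below).

\begin{thm}\label{T:Main}
If $d\geq m+2$, then there are equivalences
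$$P_nF(M,V)\simeq\prod_{p=0}^n D_pF(M,V),\qquad n\geq0,$$
natural for inclusions of tame submanifolds of $W$, under which the maps
in the tower become the projections. In particular, the spectral sequence
of the tower collapses at $E^1$.
\end{thm}

This contains the main theorem of Arone, Lambrechts and Voli\'c
\cite{ALV}, which assumes $d\geq 2m+1$. Indeed, their inequality implies
ours unless $m=0$. In that case $M$ has at most one point, $F(M,-)$ is
constant, and there is nothing to prove. We assume from now on that
$m\geq1$.

The proof in \cite{ALV} rests on the formality of the map from the little
$m$-balls operad to the little $d$-balls operad. For $d>2m$, Lambrechts
and Voli\'c \cite{LV} established this by Kontsevich's method
\cite{KOperads}, which involves compactified configuration spaces, graph
complexes, and fiber integrals of semi-algebraic forms. Turchin and
Willwacher \cite{TW} reached $d\geq m+2$ and pointed out that the results
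of \cite{ALV} improve accordingly. So the range in Theorem~\ref{T:Main}
is not new. Fresse and Willwacher \cite{FW} proved relative formality by
obstruction theory. Boavida de Brito and Horel \cite{BH} proved it by
using an additivity theorem to carry the Grothendieck--Teichm\"uller
action from the little $2$-balls operad to higher dimensions. As far as
we know, every earlier proof of Theorem~\ref{T:Main} passes through
relative formality.

We replace relative formality by the lemma of Arnold and Brieskorn that
logarithmic forms compute the cohomology of the complement of a complex
hyperplane arrangement. Its proof takes half a page, and we include it.
From it we deduce the following statement (Theorem~\ref{T:Formality}
below). Let $\Oc(W)$ be the poset of finite unions of bounded convex open
subsets of $W$ with pairwise disjoint closures.

\begin{thm}\label{T:FormalityIntro}
If $d\geq m+2$, then the diagram $U\mapsto\Ch_*(\Ebar(U,V);\Q)$ on
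$\Oc(W)$ is formal.
\end{thm}

The idea is as follows. If $U$ has $k$ components, then $\Ebar(U,V)$ is
equivalent to the space $X(U)\subset V^k$ of ways to \emph{translate} the
components so that they do not touch. Since nothing is rescaled, the maps
in the diagram $X(-)$ are linear: they repeat and omit coordinates. Write
$V=E\oplus\C$ with $W\subset E$. Over a point of $E^k$, the fiber of
$X(U)$ is the complement in $\C^k$ of some of the hyperplanes $z_i=z_j$.
Integration of logarithmic forms replaces the chains on the fibers by
their homology, in a way that commutes strictly with linear maps. Hence
the chains on $X(U)$ split according to the degree $p$ of the homology of
the fiber. A calculation with a product of spheres shows that the $p$-th
summand has homology only in degree $p(d-1)$.

To get from Theorem~\ref{T:FormalityIntro} to Theorem~\ref{T:Main} we use
an idea of \cite{ALV}: on a union of balls, the orthogonal tower of $F$
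is a reindexed Postnikov tower. We prove this step in full as well. One
connectivity estimate replaces the interchange of the two kinds of Taylor
approximation in \cite{ALV}, and partition complexes are not needed. From
calculus of functors we quote only the general theorems of Weiss listed
in Section~\ref{S:Calculi}, on which \cite{ALV} also relies. No result of
\cite{ALV} is used.

\begin{rem}
Several ingredients have precedents. The closest is \cite{BH}, where a
weight grading in dimension $d$ is also obtained from a plane
$\R^2\subset\R^d$. Using the forms $d\log(z_i-z_j)$ in one complex
direction is the idea behind Kontsevich's integral for knots in
$\R\times\C$ \cite{KKnots}. Wiltshire-Gordon \cite{WG} decomposed the
configuration spaces of a product in terms of graphical configuration
spaces of the factors. Functorial formality of hyperplane complements is
well known; see \cite{CH} for a Hodge-theoretic treatment. The double
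complex in Section~\ref{S:Families} is modeled on Dress' construction of
the Serre spectral sequence \cite{Dress}. Finally, $X(U)$ is a variant,
without dilations, of the spaces of standard embeddings in \cite{AT}.
What we add is the observation that with translations alone the whole
diagram is complex linear in a normal plane, so that the classical lemma
suffices.
\end{rem}

\subsection{Outline of the sections}
Section~\ref{S:Background} fixes notation. In Section~\ref{S:Hyperplanes}
we construct a natural map from the chains on a hyperplane complement to
its homology, and in Section~\ref{S:Families} we apply it in families.
Section~\ref{S:Formality} proves Theorem~\ref{T:FormalityIntro}. In
Section~\ref{S:Calculi} we recall what we need from embedding calculus
and orthogonal calculus, and Section~\ref{S:Splitting} proves
Theorem~\ref{T:Main}.

\section{Chain complexes, spectra, and configuration spaces}
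\label{S:Background}

\subsection{Chain complexes and spectra}
Coefficients are rational unless indicated. We write $\Ch_*$ for
unnormalized singular chains. For an open subset of a vector space,
$\Csm_*\subset\Ch_*$ is the quasi-isomorphic subcomplex of smooth chains.
We regard $\HH_*$ as a complex with zero differential and $\HH_r$ as its
summand in degree $r$. For diagrams, $\simeq$ denotes a zig-zag of
natural transformations that are objectwise weak equivalences. A diagram
of complexes $C$ is \emph{formal} if $C\simeq\HH_*(C)$.

Let $\|C\|$ be the generalized Eilenberg--Mac~Lane spectrum of a complex
$C$. There are natural identifications $\pi_*\|C\|\cong\HH_*(C)$ and
$\|\Ch_*(X)\|\simeq\HQ\wedge X_+$. A spectrum is \emph{$r$-connective} if
$\pi_j=0$ for $j<r$. We write $\Po_r$ for the functorial Postnikov
section that kills $\pi_j$ for $j>r$. Spectra are replaced by
$\Omega$-spectra before homotopy limits are taken.

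\subsection{Tubular neighborhoods}
An open tubular neighborhood $O\subset W$ of a tame submanifold $M$ is
tame, and restriction is a weak equivalence
\begin{equation}\label{E:Tube}
\Ebar(O,V)\xrightarrow{\ \simeq\ }\Ebar(M,V).
\end{equation}
This is standard: the restriction maps for $\Emb$ and for $\Imm$ have the
same homotopy fiber over an embedding $f$, namely the space of
monomorphisms from the normal bundle of $M$ in $W$ to the normal bundle
of $f$. In particular, let $U\subset W$ be open with components
$U_1,\dots,U_k$, each diffeomorphic to $\R^m$. Then evaluation at points
$u_i\in U_i$ is a weak equivalence
\begin{equation}\label{E:Eval}
\Ebar(U,V)\xrightarrow{\ \simeq\ }\Conf(k,V)
=\{y\in V^k\mid y_i\neq y_j\text{ for }i\neq j\}.
\end{equation}

\subsection{Configuration spaces}\label{S:Conf}
Let $S(V)$ be the unit sphere, and let
$\theta_{ij}\colon\Conf(k,V)\to S(V)$ send $y$ to the direction of
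$y_i-y_j$. An \emph{admissible graph} on $\{1,\dots,k\}$ is a set
$\Gamma$ of pairs $(i,j)$ with $i<j$, called edges, no two of which have
the same $j$. Let $d\geq2$ and let $g$ generate $\HH^{d-1}(S(V))$. Then
the classes
$$g_\Gamma=\prod_{(i,j)\in\Gamma}\theta_{ij}^*(g),
\qquad\Gamma\text{ admissible},$$
of degree $|\Gamma|(d-1)$, form a basis of $\HH^*(\Conf(k,V))$
\cite{Arnold,Cohen}. This is the Leray--Hirsch theorem for the fibrations
that forget the last point.

\section{Formality of hyperplane complements}\label{S:Hyperplanes}

A \emph{hyperplane complement} is the complement $Z$ of finitely many
linear hyperplanes (possibly none) in a finite-dimensional complex vector
space $B$. A \emph{morphism} $Z\to Z'$ is a complex linear map $B\to B'$
that carries $Z$ into $Z'$. Let $\Olog^*(Z)$ be the unital $\C$-algebra
of differential forms on $Z$ generated by the forms $d\ell/\ell$, where
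$\ell$ is a linear function with no zero on $Z$. Such an $\ell$ is an
equation of one of the deleted hyperplanes. The forms in $\Olog^*$ are
closed, and they are preserved by pullback along morphisms.

The next lemma is due to Arnold \cite{Arnold} and Brieskorn
\cite{Brieskorn}. We prove it by the usual method of deletion and
restriction (compare \cite{OT}).

\begin{lemma}\label{L:Brieskorn}
The map $\Olog^*(Z)\to\HH^*(Z;\C)$ is an isomorphism.
\end{lemma}

\begin{proof}
We induct on the number of hyperplanes. If there are none, both sides are
$\C$. Otherwise, choose one of them, $\ker\ell$. Let $Z'$ be the
complement of the others, and let $Z''=Z'\cap\ker\ell$. The inductive
hypothesis applies to $Z'\subset B$ and to $Z''\subset\ker\ell$. Every
$\eta\in\Olog^p(Z)$ can be written
$$\eta=\eta_1+\frac{d\ell}{\ell}\wedge\eta_2,
\qquad\eta_1,\eta_2\in\Olog^*(Z').$$
In the exact Gysin sequence
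$$\HH^p(Z';\C)\longrightarrow\HH^p(Z;\C)
\xrightarrow{\ \mathrm{res}\ }\HH^{p-1}(Z'';\C),$$
the residue of $[\eta]$ is $[\eta_2|_{Z''}]$. Since
$\Olog^*(Z')\to\Olog^*(Z'')$ is onto, surjectivity for $Z$ follows from
surjectivity for $Z'$ and $Z''$.

Injectivity is clear in degree $0$. Suppose that $p>0$ and $\eta$ is
exact. Then $\eta_2|_{Z''}$ is exact, hence zero by induction. In linear
coordinates that include $\ell$, this says that the terms of $\eta_2$ not
involving $d\ell$ have coefficients that vanish along $\ker\ell$. Thus
the rational form $\eta$ has no pole along $\ker\ell$. The choice of
hyperplane was arbitrary, so the coefficients of $\eta$ are polynomials.
But $\eta$ is invariant under scalar multiplication on $B$, so its
coefficients are homogeneous of degree $-p$. Therefore $\eta=0$.
\end{proof}

\begin{prop}\label{P:Integration}
There is a chain map $I\colon\Csm_*(Z)\to\HH_*(Z)$, natural in the
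hyperplane complement $Z$, that sends every cycle to its homology class.
\end{prop}

\begin{proof}
Integration over a smooth $p$-chain is a linear functional on
$\Olog^p(Z)$. By Lemma~\ref{L:Brieskorn}, it is an element of
$\HH_p(Z)\otimes_\Q\C$. This defines a natural map
$\Csm_p(Z)\to\HH_p(Z)\otimes_\Q\C$ that sends a cycle $\tau$ to
$[\tau]\otimes1$, and in particular kills boundaries. Compose it with
$\mathrm{id}\otimes\rho$, where $\rho\colon\C\to\Q$ is a $\Q$-linear map
with $\rho(1)=1$, chosen once for all $Z$.
\end{proof}

\section{Splitting of families of hyperplane complements}
\label{S:Families}

\begin{definition}
Let $A$ be a real and $B$ a complex vector space, both of finite
dimension. A \emph{family} is an open subset of $A\times B$ of the form
$$X=(A\times B)\setminus\bigcup_e\,(K_e\times\ker\ell_e),$$
where the union is finite, each $K_e\subset A$ is closed, and each
$\ell_e$ is a nonzero complex linear function on $B$. A \emph{morphism}
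$X\to X'$ is a product of a real linear map $A\to A'$ and a complex
linear map $B\to B'$ that carries $X$ into $X'$.
\end{definition}

For a smooth simplex $\sigma\colon\Delta^q\to A$, put
$$Z_\sigma=\{z\in B\mid\im(\sigma)\times\{z\}\subset X\}.$$
This is the complement of those hyperplanes $\ker\ell_e$ for which
$\sigma$ meets $K_e$. For each face of $\sigma$ we have
$Z_\sigma\subset Z_{\partial_i\sigma}$. For $p\geq0$, let $L_p(X)$ be the
chain complex that has
$$\bigoplus_{\sigma\colon\Delta^q\to A}\HH_p(Z_\sigma)$$
in degree $q+p$, and whose differential is the alternating sum of the
maps induced by these inclusions. It is a functor of $X$, because a
morphism $f\times h$ gives morphisms
$h\colon Z_\sigma\to Z'_{f\sigma}$.

\begin{prop}\label{P:Weights}
There is an equivalence $\Ch_*(X)\simeq\bigoplus_{p}L_p(X)$, natural in
the family $X$.
\end{prop}

\begin{proof}
Consider the bisimplicial set whose $(q,p)$-simplices are the pairs of
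smooth simplices $\sigma\colon\Delta^q\to A$, $\tau\colon\Delta^p\to B$
with $\im(\sigma)\times\im(\tau)\subset X$. Its double complex of chains
is
$$Q_{q,p}=\bigoplus_{\sigma\colon\Delta^q\to A}\Csm_p(Z_\sigma).$$
Let $\Ch^\square_*(X)$ be the chain complex of its diagonal. We claim
that there are natural quasi-isomorphisms
$$\Ch_*(X)\longleftarrow\Ch^\square_*(X)\longrightarrow
\operatorname{Tot}Q\xrightarrow{\ I\ }\bigoplus_pL_p(X).$$

Since $X$ is open and simplices are compact, $\Ch^\square_*(X)$ is
spanned by the smooth simplices of $X$ that lie in some product of open
sets $A_0\times B_0\subset X$. These products cover $X$, so the inclusion
on the left is a quasi-isomorphism by the theorem on small simplices. The
middle map is the Alexander--Whitney map, a quasi-isomorphism by the
Eilenberg--Zilber theorem for bisimplicial abelian groups
\cite[\S8.5]{Weibel}. The map on the right applies
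Proposition~\ref{P:Integration} to each $Z_\sigma$. By naturality of $I$,
it comes from a map of first quadrant double complexes. That map is a
quasi-isomorphism for each fixed $q$, and hence on total complexes.
\end{proof}

We call $\HH_*(L_p(X))$ the \emph{weight $p$} summand of $\HH_*(X)$.
Morphisms of families preserve weights. We need to compute a weight in
just one example.

\begin{lemma}\label{L:Spheres}
Let $V=E\oplus\C$ have real dimension $d$, and let $K_1,\dots,K_p$ be
nonempty compact convex subsets of $E$. Consider the family
$$Y=\prod_{e=1}^p(V\setminus K_e)\subset E^p\times\C^p.$$
Then all of $\HH_{p(d-1)}(Y)$ has weight $p$.
\end{lemma}

\begin{proof}
Let $O_e=\{a\in E^p\mid a_e\notin K_e\}$. Each $Z_\sigma$ is a product of
$p$ factors. The $e$-th factor is $\C$ if $\sigma$ lies in $O_e$, and
$\C\setminus0$ otherwise. So $\HH_p(Z_\sigma)$ is zero if $\sigma$ lies
in some $O_e$, and is $\HH_p((\C\setminus0)^p)=\Q$ otherwise. Thus
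$L_p(Y)$ is the complex $\Csm_*(E^p)/\sum_e\Csm_*(O_e)$, shifted up by
$p$. It follows that
$$\HH_{p(d-1)}(L_p(Y))\cong
\HH_{p(d-2)}\bigl(E^p,\,E^p\setminus(K_1\times\dots\times K_p)\bigr)
\cong\Q,$$
since $K_1\times\dots\times K_p$ is compact, convex and nonempty, and
$\dim E^p=p(d-2)$. As $Y\simeq(S^{d-1})^p$, this summand is the whole of
$\HH_{p(d-1)}(Y)$.
\end{proof}

\section{Formality of a diagram of embedding spaces}\label{S:Formality}

For an open set $M\subset W$, let $\Oc(M)$ be the poset of open subsets
$U\subset M$ with finitely many components $U_1,\dots,U_k$ ($k\geq0$),
which are bounded and convex and have pairwise disjoint closures in $W$.
Identify a locally constant function $c\colon U\to V$ with its list of
values $(c_1,\dots,c_k)$. Let $X(U)$ be the space of such functions for
which the sets $\overline U_i+c_i$ are pairwise disjoint. In terms of the
compact convex sets
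$$K_{ij}=\{x'-x\mid x\in\overline U_i,\ x'\in\overline U_j\}\subset W,$$
we have
\begin{equation}\label{E:X}
X(U)=\{c\in V^k\mid c_i-c_j\notin K_{ij}\text{ for all }i<j\}.
\end{equation}

If $U'\subset U$, restriction of functions carries $X(U)$ into $X(U')$.
Indeed, two components of $U'$ in the same component of $U$ are moved by
the same vector, so their closures stay disjoint. Two components in
different components of $U$ are kept apart by the definition of $X(U)$.
Thus $X$ is a contravariant functor on $\Oc(W)$.

\begin{lemma}\label{L:Translations}
There is a natural weak equivalence $X(U)\to\Ebar(U,V)$.
\end{lemma}

\begin{proof}
Send $c$ to the embedding $x\mapsto x+c(x)$, together with the path of
immersions $x\mapsto x+tc(x)$, $0\leq t\leq1$. This commutes with
restriction. Its composite with \eqref{E:Eval} is $c\mapsto(u_i+c_i)_i$,
a homeomorphism onto
$$X'=\{y\in V^k\mid y_i-y_j\notin K_{ij}+u_i-u_j\text{ for all }i<j\}
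\subset\Conf(k,V).$$
The sets $K_{ij}+u_i-u_j$ are compact and convex and contain $0$. Hence
multiplication by $t\geq1$ carries $X'$ into itself, and for large $t$ it
carries any given compact subset of $\Conf(k,V)$ into $X'$. So the
inclusion of $X'$ is a weak equivalence.
\end{proof}

\begin{thm}\label{T:Formality}
If $d\geq m+2$, then there is an equivalence of $\Oc(W)$-diagrams
$$\Ch_*(\Ebar(-,V))\simeq\bigoplus_{p\geq0}\HH_{p(d-1)}(\Ebar(-,V)).$$
\end{thm}

\begin{proof}
By Lemma~\ref{L:Translations} we may replace $\Ebar(-,V)$ by $X$. Choose
a decomposition $V=E\oplus\C$ with $W\subset E$, and write
$c_i=(a_i,z_i)$. Since $K_{ij}\subset E$, formula \eqref{E:X} becomes
$$X(U)=(E^k\times\C^k)\setminus
\bigcup_{i<j}\,\{a\mid a_i-a_j\in K_{ij}\}\times\{z\mid z_i=z_j\}.$$
So $X(U)$ is a family. The restriction maps only repeat and omit
coordinates, so they are morphisms of families.
Proposition~\ref{P:Weights} now gives an equivalence of diagrams
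$$\Ch_*(X(-))\simeq\bigoplus_pL_p(X(-)).$$

It remains to find the homology of the summands. By
Section~\ref{S:Conf}, the homology of $X(U)$ lies in the degrees
$p(d-1)$. We claim that all of $\HH_{p(d-1)}(X(U))$ has weight $p$. Each
admissible graph $\Gamma$ with $p$ edges gives a morphism of families
$$X(U)\longrightarrow Y_\Gamma=\prod_{(i,j)\in\Gamma}(V\setminus K_{ij}),
\qquad c\longmapsto(c_i-c_j)_{(i,j)\in\Gamma}.$$
On $X(U)$, the map $\theta_{ij}$ is the direction of $c_i-c_j+u_i-u_j$,
so it factors through $V\setminus K_{ij}$. Hence $g_\Gamma$ is pulled
back from $Y_\Gamma$. These classes span $\HH^{p(d-1)}(X(U))$, so the map
$$\HH_{p(d-1)}(X(U))\longrightarrow
\bigoplus_{|\Gamma|=p}\HH_{p(d-1)}(Y_\Gamma)$$
is injective. It preserves weights, and its target has weight $p$ by
Lemma~\ref{L:Spheres}. This proves the claim.

Thus the homology of $L_p(X(-))$ is $\HH_{p(d-1)}(X(-))$, concentrated in
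one degree. A diagram $C$ with homology only in degree $r$ is formal, by
the zig-zag $C\leftarrow C'\to\HH_r(C)$, where $C'$ consists of the
$r$-cycles and all chains of degree greater than $r$.
\end{proof}

\begin{rem}
This is the only step where the codimension matters. It makes room for a
copy of $\C$ complementary to a subspace that contains all the $K_{ij}$.
In codimension one, the map of little balls operads is known not to be
formal \cite{TW}.
\end{rem}

\section{Some generalities on the two calculi}\label{S:Calculi}

We now state the results of Weiss that we use. Where he formulates them
for spaces, the versions for spectra follow by applying them to the
spaces of an $\Omega$-spectrum.

\subsection{Embedding calculus}
Let $M\subset W$ be open. Let $\calO_k(M)$ be the poset of open subsets
of $M$ diffeomorphic to a disjoint union of at most $k$ copies of $\R^m$,
and let $\calO_\infty(M)=\bigcup_k\calO_k(M)$. Then
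$\Oc(M)\subset\calO_\infty(M)$. An \emph{isotopy functor} is a
contravariant functor $G$ from $\calO_\infty(M)$ to spectra that turns
inclusions which are bijective on components into equivalences. For open
$O\subset M$, put
$$T_kG(O)=\holim_{U\in\calO_k(O)}G(U),\qquad
T_\infty G(O)=\holim_kT_kG(O),$$
and $T_{-1}G=*$. The map $G(U)\to T_kG(U)$ is an equivalence for
$U\in\calO_k(M)$, because $U$ is the largest element of $\calO_k(U)$. If
$U$ has components $U_1,\dots,U_k$ and $S\subset\{1,\dots,k\}$, write
$U_S=\bigcup_{i\in S}U_i$.

\begin{itemize}
\item[(E1)] \cite[\S\S3--4 and Theorem 5.2]{WeissEmb} Let $\mathcal U$ be
a collection of open subsets of $M$ such that every set of at most $k$
points of $M$ lies in one of them. Then
$T_kG(M)\to\holim_{J}T_kG(\bigcap J)$ is an equivalence, where $J$ runs
over the nonempty finite subsets of $\mathcal U$.
\item[(E2)] \cite[\S\S8--9]{WeissEmb} Suppose that for every
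$U\in\calO_k(M)$ with $k$ components, the total homotopy fiber of the
cube $S\mapsto G(U_S)$ is $r$-connective. Then the homotopy fiber of
$T_kG(M)\to T_{k-1}G(M)$ is $(r-km)$-connective. (See also
\cite[\S2.2]{AS}.)
\item[(E3)] \cite{WeissHom} If $M$ is tame and $d>2m+2$, then
$F(M,V)\to T_\infty F(M,V)$ is an equivalence.
\end{itemize}

We will need (E3) only for $d$ sufficiently large. The following lemma
lets us work with convex sets.

\begin{lemma}\label{L:Convex}
For an isotopy functor $G$, both of the natural maps
$$T_\infty G(M)\longrightarrow\holim_{U\in\Oc(M)}T_\infty G(U)
\longleftarrow\holim_{U\in\Oc(M)}G(U)$$
are equivalences.
\end{lemma}

\begin{proof}
The right map is induced by an objectwise equivalence. For the left map
it is enough to treat each $T_kG$. Every finite subset of $M$ lies in a
member of $\Oc(M)$, so (E1) applies to $\mathcal U=\Oc(M)$. This
collection is closed under pairwise intersections, so $J\mapsto\bigcap J$
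is a functor to $\Oc(M)^{\mathrm{op}}$. For each $U\in\Oc(M)$, the poset
of those $J$ with $U\subset\bigcap J$ is nonempty and closed under
unions, hence contractible. By cofinality, the homotopy limit in (E1)
agrees with the homotopy limit over $\Oc(M)$.
\end{proof}

\subsection{Orthogonal calculus}
Let $G$ be a continuous functor from Euclidean spaces and linear
isometric inclusions to spectra. Put
$$\tau_nG(N)=\holim_{0\neq N'\subset\R^{n+1}}G(N\oplus N'),$$
a homotopy limit over the topological poset of nonzero subspaces. One
says that $G$ is \emph{polynomial of degree $\leq n$} if $G\to\tau_nG$ is
an equivalence, and defines $P_nG=\hocolim_j\tau_n^jG$. It follows from
the definitions that $P_n$ preserves fibration sequences and finite
products, and that a homotopy limit of polynomial functors of degree
$\leq n$ is again one.

\begin{itemize}
\item[(O1)] \cite[\S6]{WeissOrth}, \cite{WeissErr} The functor $P_nG$ is
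polynomial of degree $\leq n$. The map $G\to P_nG$ becomes an equivalence
after applying $P_n$, and it is an equivalence if $G$ is polynomial of
degree $\leq n$.
\item[(O2)] \cite[\S\S5--7]{WeissOrth} For a spectrum $\Theta$, the
functor $G(N)=\Theta\wedge(S^N)^{\wedge p}$ is homogeneous of degree $p$.
That is, $G\to P_nG$ is an equivalence for $n\geq p$, and $P_nG\simeq*$
for $n<p$.
\item[(O3)] If there are constants $b,\kappa$ such that $G(N)$ is
$((n+1)\dim N-b)$-connective whenever $\dim N\geq\kappa$, then
$P_nG\simeq*$.
\end{itemize}

Statement (O3) comes from \cite[Lemma e.3]{WeissErr}, by which $\tau_nG$
satisfies the same estimate with $b-1$ in place of $b$. The threshold
$\kappa$ drops by one too, since $\tau_nG(N)$ involves only spaces of
dimension greater than $\dim N$; see \cite[\S7.2]{ABFJ}.

\section{From formality to the splitting of the orthogonal tower}
\label{S:Splitting}

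In the next two propositions $V=W\oplus N$ varies, and there is no
assumption on the codimension. Let $R_n(U,V)$ be the homotopy fiber of
$F(U,V)\to P_nF(U,V)$. By \eqref{E:Eval}, $F(-,V)$ is an isotopy functor
for every $V$. Hence so are $P_nF(-,V)$ and $R_n(-,V)$. We begin with
unions of balls.

\begin{prop}\label{P:Balls}
Let $U\in\calO_\infty(W)$ have $k$ components, and let $d\geq2$.
\begin{enumerate}
\item The map $F(U,V)\to P_nF(U,V)$ is an isomorphism on $\pi_j$ for
$j\leq n(d-1)$, and $\pi_jP_nF(U,V)=0$ for $j>n(d-1)$.
\item The total homotopy fiber of the cube $S\mapsto R_n(U_S,V)$ is
$s(d-1)$-connective, where $s=\max(n+1,\lceil k/2\rceil)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a unit vector of $W$ as the basepoint of $S(V)$. Stereographic
projection gives $S(V)\cong S^{m-1}\wedge S^N$, naturally in $N$. The
evaluation \eqref{E:Eval} and the maps $\theta_{ij}$ define a map
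\begin{equation}\label{E:Wedge}
F(U,V)\longrightarrow\prod_{\Gamma\text{ admissible}}
\HQ\wedge S(V)^{\wedge\Gamma},
\end{equation}
natural in $N$. By Section~\ref{S:Conf} it is an equivalence for
$d\geq2$. By (O3), applied to its fiber, it induces an equivalence on
$P_n$. By (O2), the effect of $P_n$ on the target is to discard the
factors with $|\Gamma|>n$. The factor indexed by $\Gamma$ has homotopy
only in degree $|\Gamma|(d-1)$, and (1) follows.

For $U_S$, use the same points $u_i$ and the graphs whose edges have both
ends in $S$. The maps \eqref{E:Wedge} then form a map of cubes, where the
maps in the target cube are projections. So $S\mapsto R_n(U_S,V)$ is
equivalent to a product of cubes indexed by the $\Gamma$ with
$|\Gamma|>n$. The cube indexed by $\Gamma$ has the value
$\HQ\wedge S(V)^{\wedge\Gamma}$ if $S$ contains the ends of all edges of
$\Gamma$, and $*$ otherwise. If some $i$ lies on no edge, all maps in the
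$i$-th direction are identities and the total fiber is trivial.
Otherwise $2|\Gamma|\geq k$, only the initial vertex of the cube is
nontrivial, and the total fiber is $\HQ\wedge S^{|\Gamma|(d-1)}$. This
proves (2).
\end{proof}

The decomposition \eqref{E:Wedge} is not natural for general inclusions
$U'\subset U$, which is why Theorem~\ref{T:Formality} is needed. Before
applying that theorem, we pass from balls to $M$.

\begin{prop}\label{P:Limit}
For every tame open $M\subset W$, every $V\supset W$ and every $n$, the
restriction map
$$P_nF(M,V)\longrightarrow\holim_{U\in\Oc(M)}P_nF(U,V)$$
is an equivalence.
\end{prop}

\begin{proof}
Both sides are polynomial of degree $\leq n$ in $N$. By (O1), it is
therefore enough to show that $P_n\Phi\simeq*$, where $\Phi(N)$ is the
homotopy fiber of the composite
$$F(M,V)\longrightarrow\holim_{U\in\Oc(M)}F(U,V)\longrightarrow
\holim_{U\in\Oc(M)}P_nF(U,V).$$
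Suppose that $d>2m+2$. The first map is an equivalence by (E3) and
Lemma~\ref{L:Convex}. Using the lemma again,
$$\Phi(N)\simeq\holim_{U\in\Oc(M)}R_n(U,V)\simeq T_\infty R_n(M,V).$$
By (E2) and Proposition~\ref{P:Balls}(2), the $k$-th layer of the tower
$\{T_kR_n(M,V)\}_k$ is $(s(d-1)-km)$-connective. Since $k\leq2s$ and
$s\geq n+1$,
$$s(d-1)-km\ \geq\ s(d-1-2m)\ \geq\ (n+1)(\dim N-m-1).$$
This bound does not depend on $k$, so it holds for every stage of the
tower. Passing to the limit loses at most one degree. Hence $\Phi(N)$ is
$((n+1)(\dim N-m-1)-1)$-connective for all large $N$, and
$P_n\Phi\simeq*$ by (O3).
\end{proof}

We can now prove Theorem~\ref{T:Main}, together with a formula for the
layers.

\begin{thm}\label{T:TowerSplits}
Fix $V\supset W$ with $d\geq m+2$. There is an equivalence of towers
$$\bigl\{P_nF(M,V)\bigr\}_{n\geq0}\simeq
\Bigl\{\,\prod_{p=0}^nD_pF(M,V)\Bigr\}_{n\geq0},$$
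natural for inclusions of tame submanifolds $M$ of $W$, where the maps in
the second tower are the projections. If $M$ is open in $W$, then
$$D_pF(M,V)\simeq\holim_{U\in\Oc(M)}\|\HH_{p(d-1)}(\Ebar(U,V))\|.$$
\end{thm}

\begin{proof}
We omit $V$ from the notation, and put
$\calH_p(U)=\|\HH_{p(d-1)}(\Ebar(U,V))\|$. For each $U\in\Oc(W)$ only
finitely many $\calH_p(U)$ are nontrivial, so Theorem~\ref{T:Formality}
gives $F\simeq\prod_p\calH_p$ on $\Oc(W)$. With $r=n(d-1)$, we obtain a
zig-zag of $\Oc(W)$-diagrams
$$P_nF\to\Po_rP_nF\leftarrow\Po_rF\simeq\Po_r\prod_p\calH_p
\to\Po_r\prod_{p\leq n}\calH_p\leftarrow\prod_{p\leq n}\calH_p.$$
The first two arrows are equivalences by Proposition~\ref{P:Balls}(1).
The last two are equivalences because $\calH_p$ has homotopy only in
degree $p(d-1)$. As $n$ varies, all the maps are maps of towers.

Let $M$ be tame and open in $W$. Restrict the zig-zag to $\Oc(M)$ and
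take homotopy limits. By Proposition~\ref{P:Limit}, we get an equivalence
of towers
$$P_nF(M)\simeq\prod_{p=0}^n\ \holim_{U\in\Oc(M)}\calH_p(U).$$
It is natural in $M$, since the zig-zag was chosen on all of $\Oc(W)$.
Taking the homotopy fibers of the maps in the towers identifies the
$p$-th factor naturally with $D_pF(M)$. This proves the theorem for open
submanifolds.

For an arbitrary tame $M\subset W$, let $\mathcal N(M)$ be the poset of
tame open neighborhoods of $M$, ordered by reverse inclusion. Every
neighborhood contains a tubular one, so $\mathcal N(M)$ is directed and
the tubular neighborhoods are cofinal in it. By \eqref{E:Tube}, the map
$$\hocolim_{O\in\mathcal N(M)}P_nF(O)\longrightarrow P_nF(M)$$
is an equivalence, and the same holds with $\prod_{p\leq n}D_pF$ in place
of $P_nF$. These maps are natural in $M$, because $M'\subset M$ implies
$\mathcal N(M)\subset\mathcal N(M')$. Applying $\hocolim_{\mathcal N(M)}$
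to the equivalence for open submanifolds completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal,
\emph{Left exact monoidal localizations from tidy maps},
arXiv:2606.04263.

\bibitem{Arnold} V.~I.~Arnold, \emph{The cohomology ring of the colored
braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem{ALV} G.~Arone, P.~Lambrechts and I.~Voli\'c, \emph{Calculus of
functors, operad formality, and rational homology of embedding spaces},
Acta Math. \textbf{199} (2007), 153--198.

\bibitem{AS} G.~Arone and F.~\v Sar\v cevi\'c, \emph{Intrinsic
convergence of the homological Taylor tower for $r$-immersions in
$\R^n$}, Homology Homotopy Appl. \textbf{26} (2024), no.~2, 163--192.

\bibitem{AT} G.~Arone and V.~Turchin, \emph{On the rational homology of
high-dimensional analogues of spaces of long knots}, Geom. Topol.
\textbf{18} (2014), 1261--1322.

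\bibitem{BH} P.~Boavida de Brito and G.~Horel, \emph{On the formality of
the little disks operad in positive characteristic}, J. London Math. Soc.
\textbf{104} (2021), 634--667.

\bibitem{Brieskorn} E.~Brieskorn, \emph{Sur les groupes de tresses},
S\'eminaire Bourbaki 1971/72, Exp.~401, Lecture Notes in Math.
\textbf{317}, Springer, 1973, 21--44.

\bibitem{CH} J.~Cirici and G.~Horel, \emph{Mixed Hodge structures and
formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{53} (2020), 1071--1104.

\bibitem{Cohen} F.~R.~Cohen, T.~J.~Lada and J.~P.~May, \emph{The homology
of iterated loop spaces}, Lecture Notes in Math. \textbf{533}, Springer,
1976, Chapter III.

\bibitem{Dress} A.~Dress, \emph{Zur Spectralsequenz von Faserungen},
Invent. Math. \textbf{3} (1967), 172--178.

\bibitem{FW} B.~Fresse and T.~Willwacher, \emph{The intrinsic formality
of $E_n$-operads}, J. Eur. Math. Soc. \textbf{22} (2020), 2047--2133.

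\bibitem{KKnots} M.~Kontsevich, \emph{Vassiliev's knot invariants}, Adv.
Soviet Math. \textbf{16}, Part 2 (1993), 137--150.

\bibitem{KOperads} M.~Kontsevich, \emph{Operads and motives in
deformation quantization}, Lett. Math. Phys. \textbf{48} (1999), 35--72.

\bibitem{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little
$N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1079.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes},
Springer, 1992.

\bibitem{TW} V.~Turchin and T.~Willwacher, \emph{Relative (non-)formality
of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math.
\textbf{140} (2018), 277--316.

\bibitem{Weibel} C.~Weibel, \emph{An introduction to homological
algebra}, Cambridge University Press, 1994.

\bibitem{WeissOrth} M.~Weiss, \emph{Orthogonal calculus}, Trans. Amer.
Math. Soc. \textbf{347} (1995), 3743--3796.

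\bibitem{WeissErr} M.~Weiss, \emph{Erratum to ``Orthogonal calculus''},
Trans. Amer. Math. Soc. \textbf{350} (1998), 851--855.

\bibitem{WeissEmb} M.~Weiss, \emph{Embeddings from the point of view of
immersion theory: Part I}, Geom. Topol. \textbf{3} (1999), 67--101.

\bibitem{WeissHom} M.~Weiss, \emph{Homology of spaces of smooth
embeddings}, Q. J. Math. \textbf{55} (2004), 499--504.

\bibitem{WG} J.~D.~Wiltshire-Gordon, \emph{Configuration space in a
product}, arXiv:1808.08894.

\end{thebibliography}

\end{document}
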